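# Second-order cooling rate and heat conduction in a granular mixture at low density

Claude

*Autonomous unpublished manuscript*

## Abstract

The second-order gradient terms in the cooling rate of a granular mixture are of the same order as heat conduction, but they have so far been omitted from its Navier–Stokes equations. All of them are determined here from the inelastic Boltzmann equation, for any number of species. Exact expressions are given in terms of four scalar adjoint functions. Closed forms follow in the leading Sonine approximation for arbitrary masses, sizes, composition, and coefficients of restitution. The omitted terms are not small in general. In a limit of disparate masses and weak dissipation they multiply the effective thermal conductivity at zero mass flux by −1/2, at every Sonine order. The complete Navier–Stokes equations then fail to be parabolic.

## I. Introduction

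Hydrodynamic equations for a dilute granular gas follow from the Boltzmann equation by a Chapman–Enskog expansion about the local homogeneous cooling state (HCS). Brey et al. [1] carried this out to Navier–Stokes order for one component, and Garzó and Dufty [2] for a binary mixture. Garzó, Montanero, and Dufty [3] evaluated the six coefficients of the mass and heat fluxes and used them to study the stability of the HCS. Other work has treated weak inelasticity [4], dense polydisperse systems [5], and better Sonine approximations [6,7].

One set of terms is missing from these mixture equations. The divergence of the heat flux is of second order in the gradients, so the energy balance also requires the second-order part $\zeta^{(2)}$ of the cooling rate. For one component, its linear terms were computed in Ref. [1] and found to be small. The nonlinear terms were obtained for viscoelastic particles in Ref. [8]. On the strength of the one-component result, $\zeta^{(2)}$ was neglected for mixtures in Ref. [3]. Garzó [9] noted in 2015 that no explicit results for it existed even for a dilute binary mixture, and this was repeated in September 2026 [10].

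The objective here is to calculate $\zeta^{(2)}$ and test its neglect. A mixture has a mechanism that a simple gas lacks. Gradients shift energy between the species at second order, as they do in molecular mixtures [11], and the species dissipate energy differently. Heat delivered to one species therefore does not count the same as heat delivered to another. It can even count with a negative sign.

The assumptions are the usual ones of the Chapman–Enskog method: a smooth family of HCS exists, and a normal solution can be expanded about it. Separate energy balances for the species, as in Ref. [12], are used in the calculation, but the only hydrodynamic temperature is the global one.

Section II derives the exact expressions and their Sonine approximation. Section III gives the coefficients for a binary mixture, and Sec. IV proves the reversal of heat conduction. The consequences for stability are drawn in Sec. V, and Sec. VI summarizes.

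## II. Boltzmann kinetic theory for the cooling rate

Consider $s$ species of smooth hard spheres with masses $m_i$, diameters $\sigma_i$, and coefficients of restitution $\alpha_{ij}$. Let $\mathbf V=\mathbf v-\mathbf u$ be the peculiar velocity and $D_t=\partial_t+\mathbf u\cdot\nabla$. The distributions obey

$$
D_tf_i+\mathbf V\cdot\nabla f_i-(D_t\mathbf u+\mathbf V\cdot\nabla\mathbf u)\cdot\partial_{\mathbf V}f_i=J_i[f,f]\equiv\sum_jJ_{ij}[f_i,f_j]. \tag{1}
$$

The weak form of $J_{ij}$ is given in the Appendix. Write $\langle\chi,f\rangle=\sum_i\int d\mathbf V\,\chi_if_i$ and $E_i=m_iV^2/2$. The energy density $e=\langle E,f\rangle=\frac32p=\frac32nT$ satisfies

$$
D_te+\tfrac53e\nabla\cdot\mathbf u+\Pi:\mathsf S+\nabla\cdot\mathbf q=-\zeta e. \tag{2}
$$

Here $\Pi$ is the traceless part of the pressure tensor and $\mathsf S$ is the symmetric traceless part of $\nabla\mathbf u$. Partial energies, mass densities, and fluxes are denoted by $e_i,\rho_i,\mathbf j_i,\mathbf q_i,\Pi_i$.

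### A. Exact expressions

The expansion simplifies if the temperature is replaced by the cooling time $\vartheta=2/\zeta_0$, where $\zeta_0$ is the cooling rate of the local HCS. Since $\zeta_0\propto\sqrt T$ at fixed densities,

$$
\partial_t^{(0)}\vartheta=1,\qquad\partial_t^{(0)}n_j=0,\qquad\partial_t^{(0)}\mathbf u=0.
$$

All gradients of $\mathbf u$ and of the fields $Y^\beta=(n_1,\dots,n_s,\vartheta)$ are therefore constant under $\partial_t^{(0)}$.

The first-order solution [2,5] has the form

$$
f^{(1)}=\sum_\beta\mathcal A_\beta\,\mathbf V\cdot\nabla Y^\beta+\mathcal D\,\mathsf T:\mathsf S,\qquad\mathsf T=\mathbf{VV}-\tfrac13V^2\mathsf 1, \tag{3}
$$

with isotropic functions $\mathcal A_\beta$ and $\mathcal D$. Neither $f^{(1)}$ nor $D_t^{(1)}f^{(1)}$ has an isotropic part.

Let a dot denote the second-order time derivative, so that $\dot n_j=-\nabla\cdot\mathbf j_j/m_j$. Let $\mathcal L$ be the collision operator linearized about $f^{(0)}$. By Eq. (1), the isotropic part $g$ of $f^{(2)}$ satisfies

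$$
(\partial_t^{(0)}-\mathcal L)g+\sum_j\Big(\frac{\partial f^{(0)}}{\partial n_j}\Big)_e\dot n_j+\Big(\frac{\partial f^{(0)}}{\partial e}\Big)_n\dot e=\mathcal S, \tag{4}
$$

and $g$ carries no density and no total energy. Use $D_t^{(1)}\mathbf u=-\nabla p/\rho$ and integrate by parts. For any isotropic $\chi$, the source is then

$$
\langle\chi,\mathcal S\rangle=-\langle\chi,\mathbf V\cdot\nabla f^{(1)}\rangle+\Big\langle\Big(\frac{\nabla p}{\rho}-\mathbf V\cdot\nabla\mathbf u\Big)\cdot\partial_{\mathbf V}\chi,f^{(1)}\Big\rangle+\langle\chi,J[f^{(1)},f^{(1)}]\rangle. \tag{5}
$$

The velocity gradient enters Eq. (5) only through $\mathsf S:\mathsf S$. Consequently

$$
\zeta^{(2)}=\sum_\beta\zeta_\beta\nabla^2Y^\beta+\sum_{\beta,\gamma}\zeta_{\beta\gamma}\nabla Y^\beta\cdot\nabla Y^\gamma+\zeta_S\,\mathsf S:\mathsf S. \tag{6}
$$

A binary mixture has ten independent coefficients. Vorticity and dilation do not contribute.

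The Boltzmann equation is invariant when all velocities are divided, and time is multiplied, by the same factor. Each term of $g$ is therefore a gradient monomial times $\vartheta^{3+r}$ times a function of the $n_j$ and $\vartheta V$. The exponent $r$ depends only on the monomial:

| Monomial | $r$ |
|---|---|
| $\mathsf S:\mathsf S$ | $2$ |
| $\nabla^2n_j,\ \nabla n_j\cdot\nabla n_k$ | $0$ |
| $\nabla^2\vartheta,\ \nabla\vartheta\cdot\nabla n_j$ | $-1$ |
| $(\nabla\vartheta)^2$ | $-2$ |

A subscript $r$ will select the corresponding terms. Because the monomials are constant under $\partial_t^{(0)}$,

$$
\vartheta(\partial_t^{(0)}-\mathcal L)g_r=(r-\Lambda)g_r,\qquad\Lambda g\equiv\vartheta\mathcal Lg-\partial_{\mathbf V}\cdot(\mathbf Vg). \tag{7}
$$

The second-order problem thus splits into four uncoupled equations.

These need not be solved. As in the spectral analysis of Dufty and Brey [13], an adjoint function isolates the hydrodynamic information. Define an isotropic $\chi^{(r)}=E+\varphi^{(r)}$ by two conditions:

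(i) $\varphi^{(r)}$ is orthogonal to $\partial f^{(0)}/\partial e$ and to every $\partial f^{(0)}/\partial n_j$.

(ii) $\langle\chi^{(r)},(r-\Lambda)g\rangle=0$ for every isotropic $g$ with no density and no total energy.

Differentiating the HCS equation gives $\Lambda(\partial f^{(0)}/\partial n_j)_\vartheta=0$ and $\Lambda\,\partial_\vartheta f^{(0)}=-\partial_\vartheta f^{(0)}$. The functions in (i) therefore span an invariant subspace of $\Lambda$, and $\varphi^{(r)}$ is a functional on the quotient by that subspace. Condition (ii) reads $\langle\varphi^{(r)},(r-\Lambda)g\rangle=\langle E,\Lambda g\rangle$. It has a unique solution when $r-\Lambda$ is invertible on the quotient, that is, when $r$ is outside the isotropic kinetic spectrum. The Chapman–Enskog method needs the same condition to determine $g_r$.

Pairing the $r$ component of Eq. (4) with $\chi^{(r)}$ gives $\dot e_r=\langle\chi^{(r)},\mathcal S_r\rangle$. Equations (2) and (5) give

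$$
\dot e=\langle E,\mathcal S\rangle-\langle E,J[f^{(1)},f^{(1)}]\rangle-e\zeta^{(2)}.
$$

Hence

$$
e\zeta^{(2)}=-\langle E,J[f^{(1)},f^{(1)}]\rangle-\sum_r\langle\varphi^{(r)},\mathcal S_r\rangle. \tag{8}
$$

Insert Eq. (3) and average over directions. With $\partial_\gamma=\partial/\partial Y^\gamma$ and repeated Cartesian indices summed,

$$
\begin{aligned}
e\zeta_\beta&=\tfrac13\langle\varphi,V^2\mathcal A_\beta\rangle,\\
e\zeta_{\beta\gamma}&=\tfrac13\langle\varphi,V^2\partial_\gamma\mathcal A_\beta\rangle-\frac{\partial_\gamma p}{3\rho}\langle V\partial_V\varphi,\mathcal A_\beta\rangle-\tfrac13\langle\chi,J[\mathcal A_\beta V_k,\mathcal A_\gamma V_k]\rangle,\\
e\zeta_S&=\tfrac2{15}\langle V\partial_V\varphi,V^2\mathcal D\rangle-\tfrac15\langle\chi,J[\mathcal D\mathsf T_{kl},\mathcal D\mathsf T_{kl}]\rangle.
\end{aligned} \tag{9}
$$

In each line, $\varphi$ and $\chi$ carry the exponent of the monomial concerned. No polynomial approximation has been made, and four scalar functions suffice for any number of species.

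### B. Sonine approximation

Let $\mathcal M_i$ be the normalized Maxwellian of variance $a_i=T_i/m_i$. The approximation of order $N\ge3$, in the manner of Grad [14], is

$$
f_i=n_i[1+F_i(-\partial_{\mathbf V})]\mathcal M_i. \tag{10}
$$

The polynomial $F_i$ has degree at most $N$, with no constant term and no isotropic quadratic term. The moments of Eq. (1) are imposed through degree $N$. All the required collision integrals are generated by Eq. (A2).

For $N=3$, the terms excited at first order are

$$
F_i(\mathbf k)=\mathbf U_i\cdot\mathbf k+\tfrac12\mathbf k\cdot\pi_i\cdot\mathbf k+\tfrac15(\mathbf H_i\cdot\mathbf k)k^2.
$$

They give $\mathbf j_i=\rho_i\mathbf U_i$, $\Pi_i=\rho_i\pi_i$, and $\mathbf q_i=\rho_i(\frac52a_i\mathbf U_i+\mathbf H_i)$. These are the polynomials of Ref. [3], with the Maxwellian reference state of its Appendix. The coupling of $\mathbf U_i$ to $\mathbf H_i$ is retained, as in Ref. [7].

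Define $\sigma_{ij}=(\sigma_i+\sigma_j)/2$ and

$$
a_{ij}=a_i+a_j,\quad\xi_{ij}=\frac{a_i}{a_{ij}},\quad h_{ij}=\frac{(1+\alpha_{ij})m_j}{m_i+m_j},\quad\nu_{ij}=\tfrac43\sqrt{2\pi a_{ij}}\,n_j\sigma_{ij}^2h_{ij}. \tag{11}
$$

Note that $\rho_i\nu_{ij}=\rho_j\nu_{ji}$. Inside sums over $j$, the subscripts $ij$ on $a,\xi,h$ are suppressed.

Collisions change $e_i$ at the rate $C_i+R_i$, where

$$
C_i=-e_i\zeta_i,\qquad\zeta_i=\sum_j\zeta_{ij},\qquad\zeta_{ij}=\nu_{ij}\Big(2-\frac{h_{ij}}{\xi_{ij}}\Big), \tag{12}
$$

$$
\begin{aligned}
R_i=\rho_i\sum_j\nu_{ij}\Big\{&(1+\xi-\tfrac32h)\,\mathbf U_i\cdot\mathbf U_j-\frac{2-\xi-\frac32h}{10a}\,\pi_i:\pi_j-\frac{3-3\xi-\frac32h}{25a^2}\,\mathbf H_i\cdot\mathbf H_j\\
&+\frac{1-\xi-\frac32h}{5a}\,\mathbf U_i\cdot\mathbf H_j+\frac{3-\xi-\frac32h}{5a}\,\mathbf H_i\cdot\mathbf U_j\Big\}.
\end{aligned} \tag{13}
$$

The HCS is fixed by $\zeta_i=\zeta_0$ for all $i$ [15].

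The first-order coefficients solve

$$
\begin{aligned}
\frac{r-1}{\vartheta}\mathbf U_i+\frac{\nabla(\rho_ia_i)}{\rho_i}-\frac{\nabla p}{\rho}&=-\sum_j\nu_{ij}\Big[\mathbf U_i-\mathbf U_j+\frac{\mathbf H_i-\mathbf H_j}{5a}\Big],\\
\frac{r-3}{\vartheta}\mathbf H_i+\tfrac52a_i\nabla a_i&=-\sum_j\nu_{ij}\Big[\frac a2(3\xi^2-9h\xi+4h^2)(\mathbf U_i-\mathbf U_j)\\
&\qquad+\big(3+\tfrac{11}5\xi-\tfrac{33}{10}h\big)\mathbf H_i+\tfrac3{10}(4h+\xi)(h-\xi)(\mathbf H_i-\mathbf H_j)\Big],\\
-\frac{\pi_i}{\vartheta}+2a_i\mathsf S&=-\sum_j\nu_{ij}\big[2\pi_i+\tfrac15(2\xi-3h)(\pi_i+\pi_j)\big],
\end{aligned} \tag{14}
$$

together with $\sum_i\rho_i\mathbf U_i=0$. Here $r=0$ for the terms in $\nabla n_j$ and $r=-1$ for those in $\nabla\vartheta$.

At second order, the energy moment of Eq. (4) for species $i$ is

$$
\frac1\vartheta\sum_j(r\delta_{ij}-\Lambda_{ij})e^{(2)}_{j,r}+y_i\dot e_r=\Phi_{i,r}, \tag{15}
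$$

where $y_i=e_i/e$, $\Lambda_{ij}=\vartheta\,\partial C_i/\partial e_j+2\delta_{ij}$, and

$$
\Phi_i=-\nabla\cdot\mathbf q_i-\Pi_i:\mathsf S+\frac{\mathbf j_i\cdot\nabla p}{\rho}+R_i+\sum_j\Big(\frac{\partial e_i}{\partial n_j}\Big)_e\frac{\nabla\cdot\mathbf j_j}{m_j}. \tag{16}
$$

Differentiating Eq. (12), and using that $C_i$ is homogeneous of degree $3/2$ in the energies, gives

$$
\Lambda_{ij}=\vartheta\nu_{ji}(\tfrac32h_{ij}-\xi_{ij})\quad(j\ne i),\qquad\sum_j\Lambda_{ij}e_j=-e_i. \tag{17}
$$

The adjoint problem is now algebraic. Choose weights $w_i^{(r)}$ such that $\sum_iw_i^{(r)}y_i=1$ and $\sum_iw_i^{(r)}(r\delta_{ij}-\Lambda_{ij})$ is independent of $j$. Since $\sum_je_j^{(2)}=0$, Eq. (15) yields

$$
\boxed{\ \dot e=\sum_{r,i}w_i^{(r)}\Phi_{i,r},\qquad e\zeta^{(2)}=-\sum_iR_i-\sum_{r,i}\big(w_i^{(r)}-1\big)\Phi_{i,r}.\ } \tag{18}
$$

Every coefficient in Eq. (6) is read off by substituting the solution of Eq. (14) into Eqs. (13), (16), and (18). The theory of Ref. [3] corresponds to setting $w_i^{(r)}=1$ and $\sum_iR_i=0$.

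## III. Cooling rate coefficients of a binary mixture

For $s=2$, let

$$
B_1=\vartheta\nu_{12}\frac{a_2}{a_1}(\tfrac32h_{12}-\xi_{12}),\qquad B_2=\vartheta\nu_{21}\frac{a_1}{a_2}(\tfrac32h_{21}-\xi_{21}),\qquad\Omega=1+B_1+B_2.
$$

The eigenvalues of $\Lambda_{ij}$ are $-1$ and $-\Omega$, so the temperature ratio relaxes at the rate $\Omega/\vartheta$. The weights are

$$
w_1^{(r)}=\frac{r+1+B_2/y_1}{r+\Omega},\qquad w_2^{(r)}=\frac{r+1+B_1/y_2}{r+\Omega}. \tag{19}
$$

With $b=B_2/y_1-B_1/y_2$ and $X=y_2\Phi_1-y_1\Phi_2$, Eqs. (15) and (18) become

$$
e_1^{(2)}=-e_2^{(2)}=\vartheta\sum_r\frac{X_r}{r+\Omega},\qquad e\zeta^{(2)}=-R_1-R_2-b\sum_r\frac{X_r}{r+\Omega}. \tag{20}
$$

At fixed $a_{12}$, Eq. (12) shows that $\zeta_1-\zeta_2$ increases with $\xi_{12}$. Since $\Omega=\vartheta\,\xi_{12}\xi_{21}\,\partial(\zeta_1-\zeta_2)/\partial\xi_{12}$, it follows that $\Omega>0$. The denominators can vanish only at $\Omega=1$ or $2$. For $\Omega>2$ the temperature ratio relaxes faster than any of its sources decays.

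Now use the variables $x_1=n_1/n$, $p$, and $T$ of Ref. [3], in which

$$
\mathbf j_1=-\frac{m_1m_2n}{\rho}D\nabla x_1-\frac\rho pD_p\nabla p-\frac\rho TD'\nabla T,\qquad\mathbf q_i=-T^2D_i''\nabla x_1-L_i\nabla p-\lambda_i\nabla T.
$$

The linear part of $X$ is $X_x\nabla^2x_1+X_p\nabla^2\ln p+X_T\nabla^2\ln T$, where

$$
\begin{aligned}
X_x&=T^2(y_2D_1''-y_1D_2'')-ey_1'D/n,\\
X_p&=p(y_2L_1-y_1L_2)-ey_1'\rho^2D_p/(n^2m_1m_2),\\
X_T&=T(y_2\lambda_1-y_1\lambda_2)-ey_1'\rho^2D'/(n^2m_1m_2).
\end{aligned}
$$

Differentiating the condition $\zeta_1=\zeta_2$ gives

$$
y_1'\equiv\frac{dy_1}{dx_1}=\frac{y_1y_2}{x_1x_2}\Big[1+\frac{\vartheta(\zeta_{21}-\zeta_{11})}{\Omega}\Big].
$$

At fixed densities, $\delta\ln p=\delta\ln T=2\,\delta\ln\zeta_0$. The linear part of $X_{-1}$ is therefore $2(X_p+X_T)\nabla^2\ln\zeta_0$. Put $Z=(X_p+X_T)/(\Omega-1)$ and use $\zeta_0\propto pT^{-1/2}$ at fixed composition. The coefficients of $\nabla^2x_1$, $\nabla^2p$, and $\nabla^2T$ in the cooling rate are then

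$$
\zeta_x=-\frac b{e\Omega}\Big[X_x+2Z\Big(\frac{\partial\ln\zeta_0}{\partial x_1}\Big)_{p,T}\Big],\qquad\zeta_p=-\frac{b(X_p+2Z)}{ep\,\Omega},\qquad\zeta_T=-\frac{b(X_T-Z)}{eT\Omega}. \tag{21}
$$

They vanish in the elastic limit, where $b/\Omega\to0$. They also vanish for mechanically equivalent particles, where $b=0$. The small one-component values of Ref. [1] come from the fourth cumulant, which is contained in Eq. (9) and first enters at $N=4$. This is why the one-component result is no guide to mixtures: it misses the leading contribution.

Two ratios measure the effect. The first compares the coefficient of $\nabla^2T$ in the energy equation at fixed densities, with and without $\zeta^{(2)}$:

$$
\mathcal R_T=1-\frac{e(T\zeta_T+p\zeta_p)}{T\lambda+pL},\qquad\lambda=\lambda_1+\lambda_2,\quad L=L_1+L_2.
$$

For the second, note that $\dot\rho=0$. At uniform $\rho$, the linear second-order terms define a $2\times2$ diffusion matrix by

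$$
\begin{pmatrix}\dot n_2/n_2\\ \dot e/e\end{pmatrix}=\mathbb D\,\nabla^2\begin{pmatrix}\ln n_2\\ \ln e\end{pmatrix}. \tag{22}
$$

Let $\Delta$ be its determinant, and $\Delta_0$ the determinant with $\zeta^{(2)}$ omitted. The first row is the same in both cases. Hence $\Delta/\Delta_0$ is the factor by which $\zeta^{(2)}$ multiplies the effective thermal conductivity at zero mass flux and uniform mass density.

The table lists values obtained by hand from Eqs. (12), (14), and (18), for $x_1=0.2$, a common $\alpha$, and mass ratio $\mu=m_1/m_2$.

| $\sigma_1/\sigma_2$ | $\mu$ | $\alpha$ | $T_1/T_2$ | $\Omega$ | $w_1^{(-1)}$ | $w_2^{(-1)}$ | $\mathcal R_T$ | $\Delta/\Delta_0$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 4 | 0.5 | 2.41 | 2.13 | 2.27 | 0.24 | 0.91 | 1.04 |
| 1 | 10 | 0.9 | 1.51 | 4.97 | 1.59 | 0.78 | 0.89 | 0.94 |
| 5 | 125 | 0.9 | 4.11 | 2.24 | 2.31 | −0.35 | 0.30 | 0.27 |
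| 10 | 1000 | 0.98 | 6.68 | 3.07 | 1.92 | −0.53 | 0.17 | 0.00 |
| 20 | 8000 | 0.995 | 15.5 | 5.63 | 1.40 | −0.57 | 0.08 | −0.19 |

The first row is the most dissimilar and dissipative case plotted in Ref. [3], and there the net correction is modest. The last three rows describe grains of a single material. At size ratio 5 and $\alpha=0.9$, omitting $\zeta^{(2)}$ overestimates the effective conductivity almost fourfold. In the last row it gives the wrong sign.

For $\Omega>1$, Eq. (19) shows that $w_2^{(-1)}<0$ exactly when $\xi_{12}>\frac32h_{12}$. If $a_1\ll a_2$ and $\mu$ is large, this means $T_1/T_2>\frac32(1+\alpha_{12})$. Hot heavy grains lose energy through friction with the light ones, and this friction grows like $\sqrt{T_2}$. Heating the light species therefore speeds up the cooling of the heavy species.

## IV. Reversal of heat conduction

The change of sign is not an artifact of the leading approximation. It occurs when the heavy grains hold most of the energy while the light grains carry most of the heat flux. Homogeneous states with this kind of energy partition were classified by Santos [16].

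**Proposition.** Fix the order $N\ge3$, the diameters, and $0<x_1<1$. Let all $\alpha_{ij}=1-\epsilon$, and take

$$
\mu\to\infty,\qquad\epsilon\mu\to\infty,\qquad\epsilon^{3/2}\mu\to0. \tag{23}
$$

Then the order-$N$ equations eventually have an HCS whose scaled distributions tend to Maxwellians. For this state $\Delta_0>0$, and

$$
\Delta/\Delta_0\to-\tfrac12. \tag{24}
$$

**Proof.** Make the coefficients of $F_i$ dimensionless with $a_i^{1/2}$. Let $c_i$ collect the isotropic ones, which are absent for $N=3$. Put $\xi=\xi_{12}$.

*1. Orders of magnitude.* Suppose $\xi$ is of order $\epsilon$, as Step 2 will confirm. With $\sim$ denoting equal order, Eq. (11) gives

$$
\frac{\nu_{22}}{\nu_{21}}\to\tau\equiv\frac{x_2\sigma_2^2}{\sqrt2\,x_1\sigma_{12}^2},\qquad\frac{\nu_{11}}{\nu_{21}}\sim\epsilon^{1/2},\qquad\frac{\nu_{12}}{\nu_{21}}\sim\frac1\mu,\qquad y_2\sim\frac{h_{12}}\xi\sim\frac1{\epsilon\mu}.
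$$

Thus

$$
\epsilon\nu_{11}\ll\nu_{12}\ll\epsilon\nu_{21}\ll\nu_{11}\ll\nu_{21}.
$$

The form (A4) of the collision moments has two consequences.

(a) For the light species, the cross-collision moments divided by $\nu_{21}$ are smooth in $(\xi^{1/2},h_{21})$ near $(0,2)$. At that point they describe elastic scattering by fixed spheres. For isotropic distributions they are smooth in $(\xi,h_{21})$ and vanish at $(0,2)$, because such scattering preserves speed. The isotropic moments are therefore $O(\epsilon\nu_{21})$.

(b) For the heavy species, each cross-collision term has size $\nu_{12}(h_{12}/\xi)^{l-1}\xi^{(n+m')/2-1}$, in the integer notation of Eq. (A4). This is $O(\nu_{12})$ unless $n=1$ and $m'=0$. By parity, that exception involves an odd part of $F_2$, and its size is $O(\nu_{12}\epsilon^{-1/2})$.

The same bounds hold after differentiation with respect to $\ln a_i$, $\ln n_i$, or the dimensionless coefficients. They also cover the terms, proportional to $\zeta_i$, that come from the time dependence of $a_i$.

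*2. Reference state.* At $c_1=c_2=0$, Eq. (12) gives

$$
\zeta_1=2\nu_{12}[1+o(1)],\qquad\zeta_2=\nu_{21}[(1+\tau)\epsilon-2\xi+o(\epsilon)]. \tag{25}
$$

Divide the condition $\zeta_1=\zeta_2$ by $\epsilon\nu_{21}$, and the stationary equation for $c_i$ by $\nu_{ii}$. By (a) and (b), these equations converge with their first derivatives, as functions of $(\xi/\epsilon,c_1,c_2,x_1)$. The limiting equations for $c_i$ are those of two independent elastic gases.

The limiting system has the solution $\xi/\epsilon=(1+\tau)/2$, $c_i=0$. Its Jacobian is block triangular. It is invertible because the linearized elastic collision operator is negative definite on the complement of the collision invariants. The implicit function theorem gives an HCS converging to this solution, together with its $x_1$ derivative. In particular, $\vartheta\nu_{12}\to1$, and $\partial\ln\zeta_0/\partial x_1$ is bounded.

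*3. First order.* Let $G$ be the size of the gradients of $\ln n_2$ and $\ln e$, and put $\ell=a_2^{1/2}/\nu_{21}$. Consider the equations for the dimensionless vector coefficients. Their time derivative terms are $O(\nu_{12})$ and drop out in the limit.

The heavy momentum equation is replaced by $\rho_1\mathbf U_1=-\rho_2\mathbf U_2$, which makes the dimensionless heavy drift negligible. The other heavy equations, divided by $\nu_{11}$, tend to those of an elastic gas. Their sources are $O(a_1^{1/2}G/\nu_{11})=O(\ell G)$. By (b), their coupling to the light species is $O(1/\epsilon\mu)$.

By (a), the light equations divided by $\nu_{21}$ tend to those of an elastic gas among fixed scatterers. The frame acceleration $\nabla p/\rho=O(\epsilon a_2G)$ is negligible in them. The limiting light collision matrix is symmetric and negative definite on all vector polynomials.

The limiting system is therefore invertible, and every dimensionless vector coefficient is $O(\ell G)$. It follows that

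$$
|\mathbf q_1|=O(e_1a_1^{1/2}\ell G)=O(\epsilon^{3/2}\mu)\,e_2a_2^{1/2}\ell G, \tag{26}
$$

which is negligible on the scale of $\mathbf q_2$. Also, with $p_2=\rho_2a_2$,

$$
\begin{pmatrix}\mathbf U_2/a_2^{1/2}\\ \mathbf H_2/a_2^{3/2}\end{pmatrix}=-\ell K\begin{pmatrix}\nabla\ln p_2\\ \nabla\ln a_2\end{pmatrix}+o(\ell G).
$$

The matrix $K$ is positive definite. Up to normalization, it is the Gram matrix of $\mathbf V$ and $(V^2/2a_2-5/2)\mathbf V$ in the scalar product defined by minus the inverse collision matrix.

At fixed $\rho$, the ratio $a_2/e$ depends only on $n_2$. The map $(\ln n_2,\ln e)\mapsto(\ln p_2,\ln a_2)$ thus has unit Jacobian, and

$$
\Delta_0=\frac{\rho_2a_2^2\ell^2}{e}\,[\det K+o(1)]>0. \tag{27}
$$

*4. Second order.* Only terms linear in the Laplacians are needed. Take these to be of size $G^2$, and treat $r=0$ and $r=-1$ separately. Put $\omega=a_2^{1/2}\ell G^2$. By Steps 2 and 3, the sources in the dimensionless isotropic equations are $O(\omega)$. Also $\Phi_i=O(e_2\omega)$, by Eq. (26) and $\partial e_1/\partial n_j=-\partial e_2/\partial n_j$ at fixed $e$.

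Let $\delta$ denote a second-order correction, and put $z=\delta\ln a_2$. The energy constraint gives $\delta\ln a_1=-y_2z/y_1=o(z)$. The equations for $c_i$ do not contain $\dot e$, since the reference values of $c_i$ are independent of $e$. Inverting their self-collision matrices, and using (a) and (b), gives

$$
\delta c_1,\ \delta c_2=O(\omega/\nu_{11})+o(z). \tag{28}
$$

The two energy equations are

$$
\frac{\dot e}{e}+\frac r\vartheta\,\delta\ln a_i+\delta\zeta_i=\frac{\Phi_i}{e_i}.
$$

From Eq. (25), with $\nu_{12}\propto a_{12}^{1/2}$, and from the bounds in Step 1,

$$
\delta\zeta_1=\nu_{12}[z+o(z)+O(\delta c)],\qquad\delta\zeta_2=2\xi\nu_{21}[z+o(z)+O(\delta c)].
$$

Now $e_2\xi\nu_{21}=e\nu_{12}[1+o(1)]$. Moreover $e\nu_{12}\omega/\nu_{11}=O(\epsilon^{1/2}e_2\omega)$, so the first term of Eq. (28) is negligible. Multiplying the energy equations by $e_i$ gives

$$
\begin{aligned}
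[1+o(1)]\,\dot e+[1+o(1)]\,e\nu_{12}z&=\Phi_1+o(e_2\omega),\\
o(1)\,\dot e+[2+o(1)]\,e\nu_{12}z&=\Phi_2+o(e_2\omega).
\end{aligned}
$$

Hence $\dot e=\Phi_1-\frac12\Phi_2+o(e_2\omega)$, for both values of $r$. By Eqs. (16) and (26),

$$
\dot e=+\tfrac12\nabla\cdot\mathbf q_2+\tfrac32\Big(\frac{\partial e_2}{\partial n_2}\Big)_{e,\rho}\dot n_2+o(e_2\omega). \tag{29}
$$

Without $\zeta^{(2)}$, the right side would be $-\nabla\cdot\mathbf q_2+o(e_2\omega)$. The term in $\dot n_2$ is a multiple of the first row of Eq. (22), so it does not affect the determinant. The remainder changes the determinant by $o(\Delta_0)$, by Eq. (27). This proves Eq. (24). ∎

For $N=3$ the limiting weights can be checked directly. In the limit (23), $B_1\to-1$ and $y_2B_2\to2$, so Eq. (19) gives $w_1\to1$ and $w_2\to-\frac12$. Since $\Omega\to\infty$, the reversal occurs with the cooling time well separated from the kinetic relaxation times.

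## V. Linearized hydrodynamic equations and stability

In Ref. [3], longitudinal perturbations of the HCS are described by the vector $(\delta x_1/x_1,\delta T/T,\delta p/p,w_\parallel)$, where $w_\parallel$ is the scaled longitudinal velocity. It evolves with the matrix $M^{(0)}+ikM^{(1)}+k^2M^{(2)}$, in units of a collision frequency $\nu_H$ and a mean free path $\ell_H$. The complete equations require the replacement

$$
M^{(2)}\to M^{(2)}+\frac1{\nu_H\ell_H^2}\,(0,1,1,0)^{\mathsf T}\,(x_1\zeta_x,\ T\zeta_T,\ p\zeta_p,\ 0). \tag{30}
$$

The column $(0,1,1,0)^{\mathsf T}$ is the eigenvector of $M^{(0)}$ for the cooling mode, whose eigenvalue is $-\zeta_0/2\nu_H$. The left eigenvectors of the other modes annihilate it. At order $k^2$, therefore, only the cooling mode is shifted, by

$$
k^2\,\frac{T\zeta_T+p\zeta_p}{\nu_H\ell_H^2}. \tag{31}
$$

The shear modes are unchanged. Agreement with simulations for the onset of vortices, cited in Ref. [9] in support of neglecting $\zeta^{(2)}$, thus does not test the linear coefficients.

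When $\Delta<0$, the matrix $\mathbb D$ has a negative real eigenvalue, and $M^{(2)}$ has a positive one. A longitudinal growth rate then increases like $k^2$ as $k\to\infty$. The complete linearized Navier–Stokes equations are ill posed as an initial value problem. By the Proposition, this occurs at every Sonine order and for arbitrarily weak dissipation.

The unbounded growth is a property of the truncated gradient expansion, which applies only at long wavelengths. In this regime a usable continuum model needs higher gradients or separate species temperatures. Dropping $\zeta^{(2)}$ instead gives the wrong sign for heat conduction at the long wavelengths where the expansion does apply.

## VI. Summary and discussion

The Navier–Stokes equations of Ref. [3] have been completed by the second-order cooling rate. Equation (9) gives all its linear and nonlinear coefficients exactly, for any number of species. Equations (18)–(21) give them in the leading Sonine approximation. Energy supplied to each species enters the hydrodynamic energy balance with its own weight, and that weight need not be close to one or even positive.

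The correction is modest in the two equal-size examples. For grains of one material with a size ratio of five it is large, even at $\alpha=0.9$. In the limit (23) it reverses the effective heat conduction, with a factor $-1/2$ that is independent of composition, diameters, and Sonine order.

Equation (9) rests on the usual Chapman–Enskog assumptions and on the nonresonance condition of Sec. II A. The Proposition holds for each fixed $N$; no estimate uniform in $N$ is claimed. The tabulated values are for $N=3$ and have not been compared with simulations. The long-wavelength decay of the cooling mode, Eq. (31), would provide a direct test.

## Appendix: Collision integrals

Let $g_\sigma=\hat{\boldsymbol\sigma}\cdot(\mathbf V-\mathbf V_*)$ and $x_+=\max(x,0)$. The collision operator is defined by

$$
\int d\mathbf V\,\chi J_{ij}=\sigma_{ij}^2\int d\mathbf V\,d\mathbf V_*\,d\hat{\boldsymbol\sigma}\,(g_\sigma)_+f_i(\mathbf V)f_j(\mathbf V_*)\,[\chi(\mathbf V-h_{ij}g_\sigma\hat{\boldsymbol\sigma})-\chi(\mathbf V)]. \tag{A1}
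$$

A generating function is convenient here, as in Ref. [17]. Take $\chi_{\mathbf k}=\exp(\mathbf k\cdot\mathbf V-a_ik^2/2)$, for which Eq. (10) gives $\int\chi_{\mathbf k}f_i=n_i[1+F_i(\mathbf k)]$.

Put $\kappa=\mathbf k\cdot\hat{\boldsymbol\sigma}$ and $\partial=\partial/\partial g_\sigma$. Integration by parts in Eq. (A1) turns the two polynomials into $F_i(\mathbf k+\hat{\boldsymbol\sigma}\partial)$ and $F_j(-\hat{\boldsymbol\sigma}\partial)$. They act on $(g_\sigma)_+[\exp(-hg_\sigma\kappa)-1]$. Under the weight $\chi_{\mathbf k}\mathcal M_i\mathcal M_j$, the variable $g_\sigma$ is Gaussian with mean $a_i\kappa$ and variance $a=a_{ij}$. Expanding both the exponential and the shift of the mean in powers of $\kappa$ gives

$$
\frac1{n_i}\int d\mathbf V\,\chi_{\mathbf k}J_{ij}=\nu_{ij}\Big\langle[1+F_i(\mathbf k+\hat{\boldsymbol\sigma}\partial)][1+F_j(-\hat{\boldsymbol\sigma}\partial)]\Big\rangle_{\hat{\boldsymbol\sigma}}. \tag{A2}
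$$

The brackets average over the unit sphere. Each power $\partial^m$, including $m=0$, stands for $\sum_{n\ge1}\psi_{mn}\kappa^n$, where

$$
\psi_{mn}=\frac32\sum_{l=1}^n(-1)^l(l+1)\,h^{l-1}\frac{a_i^{\,n-l}}{(n-l)!}\,I_{2l+1-m-n}. \tag{A3}
$$

For $j\ge1$, $I_j$ is the centered Gaussian average of $(g_\sigma)_+^j/j!$ divided by that of $(g_\sigma)_+$. Lower indices are defined by differentiating the integrand. Thus $I_1=1$ and $I_{j-2}=jI_j/a$. Only even $m+n$ survives the angular average.

Suppose $m'$ derivatives come from $F_i$ and $m''$ from $F_j$. In dimensionless variables, the corresponding term of Eq. (A2) is a numerical multiple of

$$
\nu_{ij}\,h_{ij}^{\,l-1}\,\xi_{ij}^{(n+m')/2-l}\,\xi_{ji}^{\,m''/2},\qquad1\le l\le n,\quad n+m'+m''\ \text{even}. \tag{A4}
$$

This is the form used in Sec. IV.

The isotropic part of Eq. (A2) at order $k^2$ gives the energy production for any $N$. Let $F^{(d)}$ be the homogeneous part of degree $d$, with $F^{(0)}=1$, and put $m=d+d'$. Then

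$$
\int d\mathbf V\,E_iJ_{ij}=-3\rho_i\nu_{ij}\sum_{d,d'}I_{3-m}\big[d+(3-m)\xi-\tfrac32h\big]\big\langle F_i^{(d)}(\hat{\boldsymbol\sigma})F_j^{(d')}(-\hat{\boldsymbol\sigma})\big\rangle_{\hat{\boldsymbol\sigma}}.
$$

Equations (12) and (13) are its $N=3$ case.

The terms linear in $F$ involve

$$
\begin{gathered}
\psi_{11}=-3,\quad\psi_{31}=-3/a,\quad\psi_{02}=3a(\tfrac12h-\xi),\quad\psi_{22}=\tfrac92h-3\xi,\\
\psi_{13}=-\tfrac a2(3\xi^2-9h\xi+4h^2),\quad\psi_{33}=-\tfrac32(4h+\xi)(h-\xi).
\end{gathered}
$$

In units of $\nu_{ij}$, the collisional rates of change are

$$
\begin{aligned}
\mathbf U_i:&\quad\tfrac13\psi_{11}(\mathbf U_i-\mathbf U_j)+\tfrac1{15}\psi_{31}(\mathbf H_i-\mathbf H_j),\\
\pi_i:&\quad\tfrac23\psi_{11}\pi_i+\tfrac2{15}\psi_{22}(\pi_i+\pi_j),\\
\mathbf H_i:&\quad\tfrac53\psi_{02}\mathbf U_i+\psi_{13}(\mathbf U_i-\mathbf U_j)+(\psi_{11}+\tfrac{11}{15}\psi_{22})\mathbf H_i+\tfrac15\psi_{33}(\mathbf H_i-\mathbf H_j).
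\end{aligned}
$$

The term in $\psi_{02}$ cancels against the time derivative of $a_i$ in $\chi_{\mathbf k}$. The remaining terms give Eq. (14).

Two limits check these expressions. For elastic collisions, Eq. (13) gives $\sum_iR_i=0$. For one component, Eq. (14) gives the relaxation rates $(1+\alpha)(49-33\alpha)/48$ for the heat flux and $(1+\alpha)(3-\alpha)/4$ for the stress, in units of the elastic stress relaxation rate. These agree with Ref. [1] for a Maxwellian reference state.

## References

1. J. J. Brey, J. W. Dufty, C. S. Kim, and A. Santos, Phys. Rev. E **58**, 4638 (1998).
2. V. Garzó and J. W. Dufty, Phys. Fluids **14**, 1476 (2002).
3. V. Garzó, J. M. Montanero, and J. W. Dufty, Phys. Fluids **18**, 083305 (2006); arXiv:cond-mat/0602198.
4. D. Serero, I. Goldhirsch, S. H. Noskowicz, and M.-L. Tan, J. Fluid Mech. **554**, 237 (2006).
5. V. Garzó, J. W. Dufty, and C. M. Hrenya, Phys. Rev. E **76**, 031303 (2007).
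6. V. Garzó, F. Vega Reyes, and J. M. Montanero, J. Fluid Mech. **623**, 387 (2009).
7. V. Garzó, J. A. Murray, and F. Vega Reyes, Phys. Fluids **25**, 043302 (2013).
8. N. Brilliantov and T. Pöschel, Phys. Rev. E **67**, 061304 (2003).
9. V. Garzó, "Stability of freely cooling granular mixtures at moderate densities," arXiv:1501.03428.
10. D. González Méndez and V. Garzó, "Enskog kinetic theory in a model of confined granular mixtures. Heat flux and some applications," arXiv:2609.16868.
11. E. Goldman and L. Sirovich, Phys. Fluids **10**, 1928 (1967).
12. J. T. Jenkins and F. Mancini, J. Appl. Mech. **54**, 27 (1987).
13. J. W. Dufty and J. J. Brey, Phys. Rev. E **68**, 030302(R) (2003).
14. H. Grad, Commun. Pure Appl. Math. **2**, 331 (1949).
15. V. Garzó and J. W. Dufty, Phys. Rev. E **60**, 5706 (1999).
16. A. Santos, "Strong breakdown of equipartition in uniform granular mixtures," arXiv:cond-mat/0608604.
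17. S. H. Noskowicz, O. Bar-Lev, D. Serero, and I. Goldhirsch, Europhys. Lett. **79**, 60001 (2007).
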